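\documentclass[aps,pra,onecolumn,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\bra}[1]{\left<#1\right|}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Sharp bounds on current, quantum transport factor and counting statistics of interacting bosons between two thermal reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent This paper determines the largest current and quantum transport factor that a number-conserving bosonic system can support between two Markovian thermal reservoirs. The system may have any finite number of modes, arbitrary interactions, time-dependent driving and dephasing. We prove that at fixed total damping rates, and at any bias, the known expressions for a single harmonic mode are the exact maxima over all such systems. The proof also covers fermions. It shows that the free-particle current bounds of Walschaers, Buchleitner and Fannes survive interactions and dephasing, which answers a question raised by those authors. We then turn to the full counting statistics and prove that the scaled cumulant generating function of every such system lies between zero and that of the single mode. Both ends are attained, and for bosons the open interval of counting fields on which this holds cannot be enlarged. Finally, we show that a system is optimal exactly when its contact modes decouple from the other modes in the steady state and have the Gaussian $P$-distribution of the single mode. The loss in the transport factor bounds the deviation of the entropic force from Hooke's law.
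\end{abstract}

\maketitle

\section{Introduction}
\noindent How fast particles and energy can be carried from a hot reservoir to a cold one is a basic question of quantum thermodynamics. Bhattacharya, Gangopadhyay and Gangopadhyay \cite{BGG} studied it for one harmonic mode attached to an emitter and a collector, with damping rates $\gamma_e,\gamma_c$ and thermal occupations $n_e>n_c$. They obtained the steady current and the quantum transport factor
\begin{equation}
I_s=f\,(n_e-n_c)~,\qquad \eta_s=\frac{I_s}{f n_e}=1-\frac{n_c}{n_e}~,\qquad f=\frac{\gamma_e\gamma_c}{\gamma_e+\gamma_c}~,\label{single}
\end{equation}
and observed that $\eta_s$ exceeds the Carnot value $\eta_c=1-T_c/T_e$. They also found a Gaussian $P$-distribution whose entropic force obeys Hooke's law. A single fermionic level was treated in \cite{BGG2}. In this article we ask what can be achieved when the single mode is replaced by an arbitrary many-body system.

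The closest earlier result is that of Walschaers, Buchleitner and Fannes \cite{WBF}. For non-interacting particles with arbitrary gain and loss, they proved an upper bound on the fermionic current and a lower bound on the bosonic one, both independent of the one-particle Hamiltonian. They proposed a violation of these bounds as a signature of interactions, and left the effect of interactions and dephasing open. With interactions the equations for the two-point functions no longer close. The current can be written in terms of the exact Keldysh Green's function \cite{JFG}, but its value is known only case by case. Interactions suppress it in Bose-Hubbard chains \cite{Bychek}, while in other chains it is enhanced by interactions \cite{Nava} or by dephasing \cite{MA}. General bounds of a different kind, based on sum rules or on the scaling with system size, are given in \cite{TS,Kamimura}.

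The counting statistics is known for a single mode or level \cite{Brange,BN}, for Gaussian networks \cite{Kansanen}, and for certain noisy chains \cite{Albert}. Bounds on current fluctuations in terms of the mean current and entropy production of the system itself have been proved for classical jump processes \cite{PBS,Gingrich} and for non-interacting coherent conductors \cite{BS}.

Our bounds involve only the reservoir parameters and hold for arbitrary interactions. We show that $I\le I_s$ and $\eta\le\eta_s$ for every number-conserving system, and we settle the question of \cite{WBF}. We then show that the single mode is extremal for the whole cumulant generating function. We are not aware of an earlier version of this last statement, even for free particles.

The method is to follow functions of the eigenvalues of the density matrix, which no Hamiltonian can change. For the mean current we sharpen Spohn's inequality \cite{Spohn}. Related ideas are the entropy production estimates for classical oscillator networks \cite{MNV} and the optimality of thermal states for the entropy rate of one damped mode \cite{HKV}. For the counting statistics we differentiate a Schatten norm along the evolution, a technique that goes back to Gross \cite{Gross}. Such norms of Gaussian channels were computed in \cite{FL}. The new step is a choice of exponent and gauge for which the estimate is exact at both reservoirs at once.

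The plan is the following. Section \ref{sec1} sets up the model and bounds the current, and section \ref{sec2} treats the quantum transport factor. Section \ref{sec3} deals with the counting statistics. In section \ref{sec4} we characterise the optimal systems through their $P$-representation and entropic force. Section \ref{sec5} concludes.

\section{Current for interacting bosons}\label{sec1}
\noindent We consider $M<\infty$ modes with total number operator $N$. Fermions need no extra work, so we carry a sign $\varepsilon=+1$ for bosons and $\varepsilon=-1$ for fermions, and write $\tilde n=1+\varepsilon n$ for any occupation $n$. The master equation is
\begin{align}
\dot\rho&=\mathcal L_0(t)\rho+\sum_k\left(\Gamma_k^-\mathcal D[a_k]+\Gamma_k^+\mathcal D[a_k^\dagger]\right)\rho~,\label{master}\\
\mathcal L_0(t)\rho&=-\frac i\hbar[H(t),\rho]+\sum_l\mathcal D[L_l(t)]\rho~,
\end{align}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and the sums are finite. We set $\Gamma^\pm=\sum_k\Gamma_k^\pm$. Each $a_k$ annihilates a normalised mode, called a contact mode. Contact modes need not be orthogonal or distinct. The operators $H=H^\dagger$ and $L_l$ are piecewise continuous in time in each sector of fixed $N$, and satisfy
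\begin{equation}
[H,N]=[L_l,N]=0~,\qquad \sum_l[L_l,L_l^\dagger]=0~.\label{assume}
\end{equation}
Nothing else is assumed about them. The last condition holds for Hermitian $L_l$, and hence for all dephasing. Some such condition is needed, since one-way hopping $L\propto a_2^\dagger a_1$ pumps particles even at zero bias.

Each index $k$ belongs to one reservoir $b\in\{e,c\}$, and
\begin{equation}
\Gamma_k^+=\gamma_kn_b~,\qquad\Gamma_k^-=\gamma_k\tilde n_b~,\qquad n_b=\frac1{e^{\lambda_b}-\varepsilon}~,\qquad\lambda_b=\frac{\hbar\omega_s}{k_BT_b}~,\label{rates}
\end{equation}
with $\gamma_k>0$. Chemical potentials can be absorbed in $\lambda_b$. The total damping rates are $\gamma_b=\sum_{k\in b}\gamma_k>0$, and we write
\begin{equation}
\gamma=\gamma_e+\gamma_c~,\qquad n_s=\frac{\gamma_en_e+\gamma_cn_c}{\gamma}~,\qquad\mathcal A=\lambda_c-\lambda_e>0~.
\end{equation}
These rates describe reservoirs that are flat over the band of transition frequencies around $\omega_s$. The model of \cite{BGG} is the case $M=1$.

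Coherences between different values of $N$ never feed the diagonal blocks of $\rho$ and affect no particle count. We therefore take all states to commute with $N$. We also take them to have finite $\langle N\rangle$.

Let $\nu_k=\langle a_k^\dagger a_k\rangle$ and $\nu_b=\sum_{k\in b}\gamma_k\nu_k/\gamma_b$. The current out of the emitter is $I_e=\gamma_e(n_e-\nu_e)$ and the current into the collector is $I_c=\gamma_c(\nu_c-n_c)$, so that $d\langle N\rangle/dt=I_e-I_c$. We define
\begin{equation}
I=\frac{\gamma_cI_e+\gamma_eI_c}{\gamma}=I_s-f\,(\nu_e-\nu_c)~.\label{current}
\end{equation}
In a steady state $I=I_e=I_c$.

To avoid manipulating unbounded operators, we calculate for bosons on the finite-dimensional space $N\le K$. We replace $a_k$ by its restriction to this space, and we restrict and renormalise the initial state. Then $a_ka_k^\dagger$ vanishes at $N=K$ and is unchanged below. For both statistics we thus have
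\begin{equation}
[N,a_k]=-a_k~,\qquad a_ka_k^\dagger-\varepsilon a_k^\dagger a_k\le1~.\label{ccr}
\end{equation}
The cutoff is removed as follows. In the quantum jump expansion of eq.~\eqref{master}, trajectories that stay below $N=K$ have the same weight with and without the cutoff, up to a normalisation that tends to one. Upward jumps occur at a rate of at most $\Gamma^+(N+1)$. Hence the largest $N$ reached by time $t$ is stochastically dominated by a pure birth process $N'_t$ with this rate, for which $\mathbb E[N'_t+1]=e^{\Gamma^+t}\langle N+1\rangle_0<\infty$. The remaining trajectories therefore have vanishing weight as $K\to\infty$, even when multiplied by $N+1$. It follows that
\begin{equation}
\Tr\left[(N+1)\,|\rho^{(K)}(t)-\rho(t)|\right]\to0\label{cutoff}
\end{equation}
uniformly on bounded time intervals, and that the law of the jump record converges in total variation.

The internal dynamics enters our calculations only through the following observation. Let $\sigma>0$ have eigenvalues $\sigma_i$ and eigenvectors $\ket i$, and put $w_{ij}=\sum_l|\bra iL_l\ket j|^2$. By eq.~\eqref{assume}, $\sum_jw_{ij}=\sum_jw_{ji}$. For a differentiable convex function $h$ the commutator with $H$ drops out of the following trace, and
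\begin{equation}
\Tr[h'(\sigma)\mathcal L_0\sigma]=\sum_{ij}w_{ij}h'(\sigma_i)(\sigma_j-\sigma_i)\le\sum_{ij}w_{ij}[h(\sigma_j)-h(\sigma_i)]=0~.\label{unital}
\end{equation}

We now fix a reference occupation $m$ with $m,\tilde m>0$, and set $\lambda=\ln(\tilde m/m)$ and $\tau_\lambda=e^{-\lambda N}/\Tr e^{-\lambda N}$. The relative entropy $D(\rho\|\tau_\lambda)=\Tr\rho(\ln\rho-\ln\tau_\lambda)$ is non-negative, and it is finite when $\langle N\rangle$ is. In finite dimension we may assume that $\rho(0)$ has full rank, since the integrated inequalities below are continuous in $\rho(0)$. The evolution preserves full rank. Let $p_i$ be the eigenvalues of $\rho$, and let $a_{k,ij}=\bra ia_k\ket j$ in its eigenbasis. Eq.~\eqref{unital} with $h(x)=x\ln x$ gives
\begin{equation}
-\frac{d}{dt}D(\rho\|\tau_\lambda)\ge\sum_k\sum_{ij}|a_{k,ij}|^2\left(\Gamma_k^+p_i-\Gamma_k^-p_j\right)\left(\ln\frac{p_i}{p_j}-\lambda\right)~.\label{Ddot}
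\end{equation}
Put $z=mp_i$ and $z'=\tilde mp_j$, so that the last bracket is $\ln(z/z')$. From $\ln x\ge1-1/x$ at $x=\sqrt{z/z'}$ we have $z\ln(z/z')\ge z-z'+(\sqrt z-\sqrt{z'})^2$. Using this inequality and the one with $z$ and $z'$ exchanged, we get
\begin{equation}
\left(\Gamma_k^+p_i-\Gamma_k^-p_j\right)\ln\frac z{z'}\ge\left(\frac{\Gamma_k^+}m-\frac{\Gamma_k^-}{\tilde m}\right)(z-z')+\left(\frac{\Gamma_k^+}m+\frac{\Gamma_k^-}{\tilde m}\right)\left(\sqrt z-\sqrt{z'}\right)^2~.\label{scalar}
\end{equation}
Summed with the weights $|a_{k,ij}|^2$, the factor $z-z'$ gives $m\langle a_ka_k^\dagger\rangle-\tilde m\langle a_k^\dagger a_k\rangle$. By eq.~\eqref{cutoff}, this tends to $m-\nu_k$ as $K\to\infty$. The factor $(\sqrt z-\sqrt{z'})^2$ gives $\|R_k\|_2^2$, where $R_k=\sqrt{\tilde m}\,a_k\sqrt\rho-\sqrt m\,\sqrt\rho\,a_k$. We define
\begin{equation}
E_k=\tilde m\,a_k\rho-m\,\rho\,a_k=\sqrt{\tilde m}\,R_k\sqrt\rho+\sqrt m\,\sqrt\rho\,R_k~,\qquad\delta_k=\|E_k\|_1~.\label{Ek}
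\end{equation}
The Cauchy-Schwarz inequality gives $\delta_k^2\le2(m+\tilde m)\|R_k\|_2^2$. Also, $\delta_k$ is continuous in the weighted norm of eq.~\eqref{cutoff}, because $a_k$ has norm at most $\sqrt N$ on each sector. Integrating eq.~\eqref{Ddot}, dropping $D(\rho(t)\|\tau_\lambda)\ge0$ and removing the cutoff, we arrive at
\begin{equation}
\int_0^tdt'\sum_k\left[\left(\Gamma_k^+\tilde m-\Gamma_k^-m\right)(m-\nu_k)+c_k\delta_k^2\right]\le m\tilde m\,D(\rho(0)\|\tau_\lambda)~,\qquad c_k=\frac{\Gamma_k^+\tilde m+\Gamma_k^-m}{2(m+\tilde m)}~.\label{key}
\end{equation}
So far the rates $\Gamma_k^\pm\ge0$ were arbitrary.

For the thermal rates \eqref{rates} we have $\Gamma_k^+\tilde m-\Gamma_k^-m=\gamma_k(n_b-m)$. We choose $m=n_s$ and denote the corresponding $\lambda$ by $\lambda_s$. The flux balance $\gamma_e(n_e-n_s)=\gamma_c(n_s-n_c)=I_s$ and eq.~\eqref{current} give
\begin{equation}
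\sum_b\gamma_b(n_b-n_s)(n_s-\nu_b)=-I_s(\nu_e-\nu_c)=(n_e-n_c)(I-I_s)~.
\end{equation}
Thus every system obeying eq.~\eqref{assume} satisfies, for every initial state and every $t$,
\begin{equation}
\boxed{\ \int_0^tI\,dt'\le I_st-\frac1{n_e-n_c}\int_0^t\sum_kc_k\delta_k^2\,dt'+\frac{n_s\tilde n_s}{n_e-n_c}\,D(\rho(0)\|\tau_{\lambda_s})\ }\label{main1}
\end{equation}
No relaxation to a steady state has been assumed. Since $\int_0^tI_c\,dt'\le\int_0^tI\,dt'+(\gamma_c/\gamma)\langle N\rangle_0$, the long-time rate of delivery to the collector is also at most $I_s$.

The lower bound on $I$ is the second law \cite{Spohn}. In eq.~\eqref{Ddot} we take $\lambda=(\gamma_e\lambda_e+\gamma_c\lambda_c)/\gamma$ and use $(n_bp_i-\tilde n_bp_j)[\ln(p_i/p_j)-\lambda_b]\ge0$. This gives $\dot D\le(\lambda-\lambda_e)I_e+(\lambda_c-\lambda)I_c=\mathcal AI$, where with the cutoff the currents are the net jump rates. Integrating and removing the cutoff, we get $\mathcal A\int_0^tI\,dt'\ge-D(\rho(0)\|\tau_\lambda)$. Dividing both bounds by $t$ and letting $t\to\infty$, we find in any steady state
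\begin{equation}
0\le I\le I_s-\frac1{n_e-n_c}\sum_kc_k\delta_k^2~.\label{steady}
\end{equation}
In particular, the resistance $(n_e-n_c)/I$ is never smaller than the sum $1/\gamma_e+1/\gamma_c$ of the contact resistances.

The single mode attains $I_s$, and spatially separated contacts come arbitrarily close to it. For two resonant harmonic modes with hopping frequency $\Omega$, one on each reservoir, the steady equation for $\langle a_1^\dagger a_2\rangle$ gives $I=4\Omega^2(\nu_e-\nu_c)/\gamma$. Together with eq.~\eqref{current}, this gives the known current \cite{Asadian}
\begin{equation}
I=\frac{4\Omega^2}{4\Omega^2+\gamma_e\gamma_c}\,I_s~.\label{dimer}
\end{equation}
The set of possible steady currents is therefore exactly $[0,I_s]$.

We can now answer the question of \cite{WBF}. There the gain and loss rates are arbitrary, and the current is the total steady flux $J=\sum_k\Gamma_k^-\nu_k=\sum_k\Gamma_k^+(1+\varepsilon\nu_k)$. Assume $\Gamma^\pm>0$, and $\Gamma^->\Gamma^+$ for bosons. In eq.~\eqref{key} we take $m=\Gamma^+/(\Gamma^--\varepsilon\Gamma^+)$ and put $J_*=\Gamma^-m=\Gamma^+\tilde m$. Then
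\begin{equation}
\sum_k\Gamma_k^+(m-\nu_k)=\varepsilon(J_*-J)~,\qquad\sum_k\Gamma_k^-(m-\nu_k)=J_*-J~.
\end{equation}
Since $\varepsilon\tilde m-m=\varepsilon$, the limit $t\to\infty$ of eq.~\eqref{key} gives $\varepsilon(J_*-J)\le0$, that is,
\begin{equation}
J\le\frac{\Gamma^+\Gamma^-}{\Gamma^-+\Gamma^+}\quad\text{(fermions)}~,\qquad J\ge\frac{\Gamma^+\Gamma^-}{\Gamma^--\Gamma^+}\quad\text{(bosons)}~.\label{wbf}
\end{equation}
These are the bounds of \cite{WBF}, in whose notation $\Gamma^+=2\Tr A$ and $\Gamma^-=2\Tr D$. No number-conserving interaction or dephasing can violate them.

\section{Quantum transport factor}\label{sec2}
\noindent We now specialise to bosons. Following \cite{BGG}, we assign the energy $\hbar\omega_s$ to each transferred particle and define the steady state quantum transport factor by
\begin{equation}
\eta=\frac{\hbar\omega_sI}{\hbar\omega_sfn_e}~.
\end{equation}
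In \cite{BGG} the rate $f$ was introduced on dimensional grounds and fixed by matching the Carnot value at high temperature. Eq.~\eqref{steady} gives it an operational meaning. At given $\gamma_e$ and $\gamma_c$, the denominator is the supremum of the steady power drawn from the emitter, taken over all systems and all collector temperatures below $T_e$. Eqs.~\eqref{steady} and \eqref{dimer} show that
\begin{equation}
\boxed{\ 0\le\eta\le\eta_s=1-\frac{n_c}{n_e}\ }\label{etabound}
\end{equation}
and that every value in this interval occurs.

To compare with $\eta_c$ at all temperatures, we write $1/n_b=\lambda_b\psi(\lambda_b)$ with $\psi(\lambda)=\int_0^1e^{\lambda x}dx$. Then $1-\eta_s=(1-\eta_c)\psi(\lambda_e)/\psi(\lambda_c)$. The derivative of $\ln\psi$ is the mean of $x$ under the increasing weight $e^{\lambda x}$ on $[0,1]$, so it lies strictly between $1/2$ and $1$. Hence
\begin{equation}
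(1-\eta_c)\left(1-e^{-\mathcal A/2}\right)<\max\eta-\eta_c<(1-\eta_c)\left(1-e^{-\mathcal A}\right)~,
\end{equation}
where the maximum is over all systems. Using $1-e^{-\mathcal A}<\mathcal A$ and $(1-\eta_c)\mathcal A=\lambda_e\eta_c$, we find for every system
\begin{equation}
\eta<\eta_c\left(1+\frac{\hbar\omega_s}{k_BT_e}\right)~.
\end{equation}
The excess over the Carnot value is thus available at all temperatures, but it disappears in the classical limit however strong the interactions are. It does not conflict with the second law, since $\eta$ measures transport and not the production of work.

\section{Counting statistics of the current}\label{sec3}
\noindent A bound on the mean does not exclude a system that delivers large bursts of particles more often than the single mode does. In this section we therefore bound the generating function
\begin{equation}
Z_t(\xi)=\left\langle e^{\xi\mathcal N_t}\right\rangle~,
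\end{equation}
where $\mathcal N_t$ is the net number of particles received by the collector in $[0,t]$. We again allow both statistics. The system starts in equilibrium with the emitter, $\rho(0)=\tau_{\lambda_e}$.

For the single mode, the long-time limit of $t^{-1}\ln Z_t$ is \cite{Brange,BN}
\begin{equation}
\theta(\xi)=\frac{2\gamma_e\gamma_c\phi}{\gamma+\sqrt{\gamma^2-4\varepsilon\gamma_e\gamma_c\phi}}~,\qquad\phi(\xi)=n_e\tilde n_c(e^\xi-1)+n_c\tilde n_e(e^{-\xi}-1)~.\label{theta}
\end{equation}
We take $\xi$ in the interval $\Xi=(-\lambda_c,\lambda_e)$ for bosons and $\Xi=\mathbb R$ for fermions. On this interval
\begin{equation}
1-\varepsilon\phi=(\tilde n_e-\varepsilon n_ee^\xi)(\tilde n_c-\varepsilon n_ce^{-\xi})>0~,\qquad\theta(\gamma-\varepsilon\theta)=\gamma_e\gamma_c\phi~,\qquad\gamma-2\varepsilon\theta>0~.\label{thetaprop}
\end{equation}
The function $\theta$ is invariant under $\xi\to-\mathcal A-\xi$. It is negative on $(-\mathcal A,0)$ and positive outside $[-\mathcal A,0]$.

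We work with the cutoff until further notice. Let $\Phi_{\chi_e,\chi_c}$ be the propagator of eq.~\eqref{master} over $[0,t]$, with the terms $a_k\rho a_k^\dagger$ and $a_k^\dagger\rho a_k$, $k\in b$, multiplied by $e^{\chi_b}$ and $e^{-\chi_b}$ respectively. Then $Z_t(\xi)=\Tr\Phi_{0,\xi}(\tau_{\lambda_e})$ \cite{EHM}. For an operator $O$ commuting with $N$, eq.~\eqref{ccr} gives the gauge relation
\begin{equation}
e^{\kappa N}\Phi_{\chi_e,\chi_c}(O)=\Phi_{\chi_e-\kappa,\chi_c-\kappa}\left(e^{\kappa N}O\right)~.\label{gauge}
\end{equation}
The adjoint of $\Phi_{\chi_e,\chi_c}$ is $\Phi^{\rm rev}_{-\lambda_e-\chi_e,-\lambda_c-\chi_c}$. Here the reversed system has the operators $-H(t-t')$ and $L_l^\dagger(t-t')$, and it also obeys eq.~\eqref{assume}. Taking the adjoint and using eq.~\eqref{gauge} with $\kappa=-\lambda_e$ gives the usual fluctuation symmetry
\begin{equation}
Z_t(\xi)=Z_t^{\rm rev}(-\mathcal A-\xi)~.\label{symm}
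\end{equation}
Thus the convex function $\ln Z_t$ vanishes at $0$ and $-\mathcal A$. It follows that $Z_t\le1$ between these points and $Z_t\ge1$ outside. By eq.~\eqref{symm}, it suffices to establish the remaining bounds for $\xi\ge-\mathcal A/2$. We fix $\xi\in\Xi$ with $\xi>-\mathcal A/2$, so that $\theta$ has the sign of $\xi$.

Consider the positive definite operator $\sigma(t)=e^{\kappa N}\Phi_{0,\xi}(\tau_{\lambda_e})$ and the quantity $V(t)=\Tr\sigma^{1/r}$, where $\kappa$ and $r>0$ are still free. The operator $\sigma$ evolves with the counting fields $\chi_e=-\kappa$ and $\chi_c=\xi-\kappa$. In its eigenbasis we find
\begin{align}
r\dot V&=\Tr\left[\sigma^{1/r-1}\mathcal L_0\sigma\right]+\sum_b\sum_{k\in b}\gamma_k\sum_{ij}|a_{k,ij}|^2F_b\left(\sigma_i^{1/r},\sigma_j^{1/r}\right)~,\label{Vdot}\\
F_b(x,y)&=\tilde n_be^{\chi_b}x^{1-r}y^r+n_be^{-\chi_b}x^ry^{1-r}-\tilde n_by-n_bx~.
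\end{align}
We want to compare $F_b$ with a multiple $g_b(x-\varepsilon y)$, because the sum over $i,j$ can then be done with eq.~\eqref{ccr}. The comparison will be sharp if both planes touch along the same ray $y=qx$ and $\sum_b\gamma_bg_b=\theta$. We now construct $r$ and $\kappa$ with this property.

Let $\Gamma_\xi^-=\gamma_e\tilde n_e+\gamma_c\tilde n_ce^\xi$ and $\Gamma_\xi^+=\gamma_en_e+\gamma_cn_ce^{-\xi}$. From $\Gamma^--\varepsilon\Gamma^+=\gamma$ and eq.~\eqref{thetaprop},
\begin{equation}
\Gamma_\xi^+\Gamma_\xi^-=\Gamma^+\Gamma^-+\gamma_e\gamma_c\phi=(\Gamma^++\theta)(\Gamma^--\varepsilon\theta)~.
\end{equation}
The last two factors have a positive product and a positive sum, so both are positive. We may therefore define the positive numbers
\begin{equation}
u=\frac{\Gamma^++\theta}{\Gamma_\xi^-}~,\qquad v=\frac{\Gamma^++\theta}{\Gamma_\xi^+}~,\qquad q=uv=\frac{\Gamma^++\theta}{\Gamma^--\varepsilon\theta}~.\label{uvq}
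\end{equation}
For bosons $q<1$, because $\gamma-2\theta>0$. Next we set
\begin{subequations}\label{defs}
\begin{gather}
A_e=\tilde n_eu~,\qquad B_e=n_ev~,\qquad A_c=\tilde n_ce^\xi u~,\qquad B_c=n_ce^{-\xi}v~,\\
g_b=\frac{A_b+B_b-\tilde n_bq-n_b}{1-\varepsilon q}~,\qquad W_b=q(\tilde n_b-\varepsilon g_b)~,\qquad X_b=A_b-W_b~,\qquad Y_b=B_b-W_b~.
\end{gather}
\end{subequations}
By eq.~\eqref{uvq}, $\sum_b\gamma_bA_b=\sum_b\gamma_bB_b=\Gamma^++\theta=q(\Gamma^--\varepsilon\theta)$. Substituting this in eq.~\eqref{defs} gives
\begin{equation}
\sum_b\gamma_bg_b=\theta~,\qquad\sum_b\gamma_bX_b=\sum_b\gamma_bY_b=0~.\label{sums}
\end{equation}
Moreover $A_bB_b=qn_b\tilde n_b$ and $A_b+B_b-W_b=n_b+g_b$, so that
\begin{equation}
X_bY_b=qn_b\tilde n_b-W_b(n_b+g_b)=-q\,g_b(1-\varepsilon g_b)~.\label{XY}
\end{equation}
Eqs.~\eqref{sums} and \eqref{XY} imply $\gamma_e^2g_e(1-\varepsilon g_e)=\gamma_c^2g_c(1-\varepsilon g_c)$. With $\sum_b\gamma_bg_b=\theta$ this equation becomes linear, and its solution is
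\begin{equation}
\gamma_eg_e=\theta\,\frac{\gamma_c-\varepsilon\theta}{\gamma-2\varepsilon\theta}~,\qquad\gamma_cg_c=\theta\,\frac{\gamma_e-\varepsilon\theta}{\gamma-2\varepsilon\theta}~.
\end{equation}
The two numbers $\gamma_b-\varepsilon\theta$ have sum $\gamma-2\varepsilon\theta>0$ and product $\gamma_e\gamma_c(1-\varepsilon\phi)>0$, so both are positive. Thus $\gamma_bg_b$ equals $\theta$ times a number in $(0,1)$. It follows that $g_b$ has the sign of $\xi$ and, since $\varepsilon\theta<\gamma_b$, that $1-\varepsilon g_b>0$.

For $\xi>-\mathcal A/2$ we also have
\begin{equation}
Y_e-X_e=n_ev-\tilde n_eu=\frac{\gamma_c\,\phi'(\xi)}{\Gamma^--\varepsilon\theta}>0~.\label{diff}
\end{equation}
We can now choose the exponent and the gauge as
\begin{equation}
r=\frac{Y_e}{Y_e-X_e}~,\qquad e^\kappa=\frac{q^r}{u}~.\label{choice}
\end{equation}
Then $rX_e+(1-r)Y_e=0$, and by eq.~\eqref{sums} the same relation holds for the collector. Eq.~\eqref{XY} gives
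\begin{equation}
r(1-r)=\frac{q\,g_e(1-\varepsilon g_e)}{(Y_e-X_e)^2}~.\label{rsign}
\end{equation}
Hence $0<r<1$ for $\xi>0$, and $r\notin[0,1]$ for $\xi<0$. At $\xi=0$ we have $g_e=0$ and $u=q$, so $X_e=0$ and $r=1$. Since $r$ is continuous in $\xi$, we conclude that $r>1$ for $-\mathcal A/2<\xi<0$.

With the choice \eqref{choice},
\begin{equation}
F_b(1,y)=A_b(y/q)^r+B_b(y/q)^{1-r}-\tilde n_by-n_b~.
\end{equation}
At $y=q$ this function equals $g_b(1-\varepsilon q)$. Its slope there is $-\varepsilon g_b$, because $rA_b+(1-r)B_b=W_b$. It is strictly concave for $0<r<1$ and strictly convex for $r>1$. By homogeneity, for all $x,y>0$,
\begin{equation}
F_b(x,y)\le g_b(x-\varepsilon y)\quad(\xi>0)~,\qquad F_b(x,y)\ge g_b(x-\varepsilon y)\quad(\xi<0)~,\label{tangent}
\end{equation}
with equality only at $y=qx$.

We return to eq.~\eqref{Vdot}. By eq.~\eqref{unital} with $h(x)=\pm x^{1/r}$, its first term is non-positive for $r<1$ and non-negative for $r>1$. By eq.~\eqref{ccr},
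\begin{equation}
\sum_{ij}|a_{k,ij}|^2\left(\sigma_i^{1/r}-\varepsilon\sigma_j^{1/r}\right)=\Tr\left[\sigma^{1/r}\left(a_ka_k^\dagger-\varepsilon a_k^\dagger a_k\right)\right]\le V~.
\end{equation}
Since $g_b$ has the sign of $\xi$, eqs.~\eqref{sums} and \eqref{tangent} give $r\dot V\le\theta V$ for $\xi>0$ and $r\dot V\ge\theta V$ for $\xi<0$.

To recover $Z_t=\Tr[e^{-\kappa N}\sigma]$, we apply H\"older's inequality to the commuting operators $e^{-\kappa N}$ and $\sigma$. For $\xi>0$ this yields
\begin{equation}
Z_t(\xi)\le\left(\Tr y_1^N\right)^{1-r}V(t)^r\le\frac{\left(\Tr y_1^N\right)^{1-r}\left(\Tr y_2^N\right)^r}{\Tr e^{-\lambda_eN}}\,e^{\theta t}~,\qquad y_1=e^{-\kappa/(1-r)}~,\quad y_2=e^{(\kappa-\lambda_e)/r}~.\label{holder}
\end{equation}
For $\xi<0$ the exponent $1/r$ is less than one. The reverse H\"older inequality then applies, and both inequalities in eq.~\eqref{holder} are reversed.

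For bosons we must check that the traces stay finite as $K\to\infty$. The factorisation
\begin{equation}
F_e(1,y)=\left(1-e^\kappa y^{1-r}\right)\left(\tilde n_ee^{-\kappa}y^r-n_e\right)
\end{equation}
shows that $y_1$ and $y_2$ are the zeros of $F_e(1,y)$. For $y\ge1>q$, eq.~\eqref{tangent} gives $F_e(1,y)<0$ if $\xi>0$ and $F_e(1,y)>0$ if $\xi<0$. Therefore $y_1,y_2<1$. For both statistics the prefactor in eq.~\eqref{holder} thus tends to $C(\xi)^M$, where
\begin{equation}
C(\xi)=\frac{\zeta(y_1)^{1-r}\,\zeta(y_2)^r}{\zeta(e^{-\lambda_e})}~,\qquad\zeta(y)=(1-\varepsilon y)^{-\varepsilon}~.\label{C}
\end{equation}
We set $C(0)=1$ and $C(-\mathcal A-\xi)=C(\xi)$.

At every point of the open interval $\Xi$ we now have an upper bound on $Z_t$ that is uniform in $K$. Applying it at $(1+\epsilon)\xi$ with a small $\epsilon>0$ shows that $e^{\xi\mathcal N_t}$ is uniformly integrable. The law of $\mathcal N_t$ converges, so $Z_t(\xi)$ converges, and all the bounds hold without the cutoff.

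Only the point $\xi=-\mathcal A/2$ remains. As $\xi$ decreases to it, eqs.~\eqref{diff} and \eqref{rsign} give $r\to\infty$. Since $y_1=qv^{1/(r-1)}$ and $y_2=q(ue^{\lambda_e})^{-1/r}$, expanding eq.~\eqref{C} in $1/r$ shows that $C$ has a finite positive limit. The bound extends to this point by continuity.

We have thus shown that, for every system obeying eq.~\eqref{assume} and every $t\ge0$,
\begin{equation}
\boxed{\ \begin{aligned}
1\le Z_t(\xi)&\le C(\xi)^Me^{t\theta(\xi)}~,&&\xi\in\Xi\setminus[-\mathcal A,0]~,\\
C(\xi)^Me^{t\theta(\xi)}\le Z_t(\xi)&\le1~,&&\xi\in[-\mathcal A,0]~.
\end{aligned}\ }\label{main2}
\end{equation}
The constant $C(\xi)$ is positive and finite, and depends only on $\xi$, $\gamma_b$ and $n_b$. Consequently, \emph{every limit point of $t^{-1}\ln Z_t(\xi)$ as $t\to\infty$ lies between $0$ and $\theta(\xi)$}.

Both ends are attained. For one mode, the tilted equation is solved by $c(t)w(t)^N$, with $w(0)=e^{-\lambda_e}$ and
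\begin{equation}
\dot c/c=\Gamma_\xi^-w-\Gamma^+~,\qquad\dot w=\varepsilon\Gamma_\xi^-w^2-(\Gamma^-+\varepsilon\Gamma^+)w+\Gamma_\xi^+~,\qquad Z_t=c\,\zeta(w)~.\label{riccati}
\end{equation}
The fixed points of $w$ are $u$ and $\varepsilon/v$, so $w\to u$ for fermions. For bosons with $0\ne\xi\in\Xi$, the expression for $\dot w$ is negative at $w=\min(1,e^{-\xi})>w(0)$, so $w\to u<1$. In both cases the growth rate is $\Gamma_\xi^-u-\Gamma^+=\theta$.

The growth rate $0$ is attained by two uncoupled modes, one on each reservoir. The mode on the collector obeys eq.~\eqref{riccati} with $\gamma_e=0$, and $w\to e^{-\lambda_c-\xi}$, where $\dot c=0$. For bosons the other fixed point is $e^{-\xi}$. If $\xi>\lambda_e$ or $\xi<-\lambda_c$, then $w$ reaches $1$ in a finite time and $Z_t$ diverges. So $\Xi$ is the largest open interval on which a universal bound exists.

Eq.~\eqref{main2} settles the question about bursts. For $0<\xi\in\Xi$ and $j=\theta'(\xi)$, Markov's inequality gives
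\begin{equation}
\mathrm{Prob}\left(\mathcal N_t\ge jt\right)\le C(\xi)^Me^{-t[\xi j-\theta(\xi)]}~.
\end{equation}
The bracket is the large deviation function of the single mode at the current $j>I_s$. In this range of currents, no system has a more slowly decaying tail.

Since $\Phi$ is a positive map, the upper bounds in eq.~\eqref{main2} extend, with an extra factor $c_0$, to all initial states $\rho(0)\le c_0\tau_{\lambda_e}$. This includes every state with bounded particle number. The lower bounds extend in the same way to $\rho(0)\ge c_0\tau_{\lambda_e}$. For $\varepsilon=-1$ we have used only $[N,a_k]=-a_k$, $\{a_k,a_k^\dagger\}=1$ and $\Tr y^N=(1+y)^M$. Eqs.~\eqref{main1} and \eqref{main2} therefore also hold for spin-$\frac12$ networks with single-site lowering operators $a_k$, such as the boundary-driven XXZ chain.

\section{$P$-representation and entropic force for optimal bosonic systems}\label{sec4}
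\noindent We finally determine which bosonic steady states attain $\eta_s$. For bosons $c_k\ge\Gamma_k^+/2$, so eq.~\eqref{steady} gives
\begin{equation}
\sum_k\Gamma_k^+\delta_k^2\le2fn_e(n_e-n_c)(\eta_s-\eta)~,\qquad\delta_k=\left\|(n_s+1)a_k\rho-n_s\rho a_k\right\|_1~.\label{stab}
\end{equation}
Suppose that $\eta=\eta_s$. Then $(n_s+1)a\rho=n_s\rho a$ for every annihilation operator $a$ in the span of the $a_k$. We choose an orthonormal basis of modes for this span, with number states $\ket{\mathbf j}$ and unit vectors $\mathbf e_l$. The blocks $\rho_{\mathbf j,\mathbf j'}=\bra{\mathbf j}\rho\ket{\mathbf j'}$ are operators on the remaining modes, and they obey
\begin{equation}
\sqrt{j_l+1}\;\rho_{\mathbf j+\mathbf e_l,\mathbf j'}=\frac{n_s}{n_s+1}\sqrt{j'_l}\;\rho_{\mathbf j,\mathbf j'-\mathbf e_l}~.
\end{equation}
Iterating this relation shows that $\rho_{\mathbf j,\mathbf j'}=0$ if $j_l>j'_l$ for some $l$. By Hermiticity the same holds if $j_l<j'_l$. On the diagonal the relation gives a geometric distribution in each $j_l$. In the coherent state representation this means
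\begin{equation}
\rho=\left[\bigotimes_l\int d^2\alpha_l\,P(\alpha_l)\ket{\alpha_l}\bra{\alpha_l}\right]\otimes\rho'~,\qquad P(\alpha)=\frac1{\pi n_s}e^{-|\alpha|^2/n_s}~,\label{product}
\end{equation}
where $\rho'$ is a state of the remaining modes. Conversely, eq.~\eqref{product} gives $\nu_e=\nu_c=n_s$, and hence $I=I_s$. A steady state is therefore optimal \emph{if and only if} it has the form \eqref{product}.

The function $P$ is the distribution found in \cite{BGG} for one harmonic mode. For an oscillator of mass $\mu$ and position $x=\sqrt{2\hbar/\mu\omega_s}\,\mathrm{Re}\,\alpha$, its entropic force \cite{Roos,BGG} at a reference temperature $T$ is
\begin{equation}
k_BT\,\partial_x\ln P=-\frac{\mu\omega_sk_BT}{\hbar n_s}\,x~.
\end{equation}
Optimal transport thus enforces Hooke's law at the contacts, whether or not $H$ is harmonic.

Away from the optimum the $P$-distribution may be singular, so we use its Gaussian smoothing. This is the Husimi function $Q_k(\alpha)=\pi^{-1}\Tr[\rho\,\Pi_\alpha]$, where $\Pi_\alpha$ projects the mode $a_k$ on $\ket\alpha$. The identities $a_k\Pi_\alpha=\alpha\Pi_\alpha$ and $\Pi_\alpha a_k=(\alpha+\partial_{\alpha^*})\Pi_\alpha$ turn eq.~\eqref{Ek} into
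\begin{equation}
\pi^{-1}\Tr[E_k\Pi_\alpha]=\alpha Q_k+(n_s+1)\,\partial_{\alpha^*}Q_k~.
\end{equation}
Since $\int d^2\alpha\,\Pi_\alpha/\pi=1$, the singular value decomposition of $E_k$ and the Cauchy-Schwarz inequality show that the modulus of the left-hand side integrates to at most $\delta_k$. Let $\mathbf x=(\mathrm{Re}\,\alpha,\mathrm{Im}\,\alpha)$, and let $\mathbf F_k=k_BT\,\nabla_{\mathbf x}\ln Q_k$ be the entropic force of the smoothed distribution. Using eq.~\eqref{stab}, we obtain
\begin{equation}
\int d^2\alpha\;Q_k\left|\mathbf F_k+\frac{2k_BT}{n_s+1}\,\mathbf x\right|\le\frac{2k_BT}{n_s+1}\sqrt{\frac{2fn_e(n_e-n_c)}{\Gamma_k^+}\,(\eta_s-\eta)}~.
\end{equation}
The smoothing accounts for the replacement of $n_s$ by $n_s+1$ in the spring constant. The mean deviation from Hooke's law is thus at most of order $\sqrt{\eta_s-\eta}$, with a constant that depends neither on the Hamiltonian nor on the number of internal modes.

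\section{Conclusion}\label{sec5}
\noindent We have determined the exact range of the steady current and of the quantum transport factor for number-conserving systems between two Markovian reservoirs. The values computed in \cite{BGG} for one harmonic mode are the maxima, and interactions, additional modes, driving and dephasing cannot raise them. The same inequality extends the bounds of \cite{WBF} from free to interacting particles.

The single mode is also extremal for the fluctuations. Its cumulant generating function and zero form the exact envelope for all systems, and the bounds hold at finite times with explicit prefactors. The optimal steady states are precisely those in which the contact modes are uncorrelated with the rest and thermal with occupation $n_s$. Nearly optimal states nearly obey Hooke's law.

These results concern the master equation \eqref{master}, whose rates do not depend on frequency. They make no claim about reservoirs that resolve the many-body spectrum, or about pumps that break number conservation. Finding the sharp bounds in those cases is left for future work.

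\end{document}
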